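\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Aubry-Mather sets around a point-vortex\\ in an arbitrary periodic Lipschitz flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point-vortex in a time-periodic incompressible flow is shown to be surrounded by generalized quasi-periodic solutions of every large rotation number, provided only that the background velocity is continuous in time and Lipschitz in space. This removes the zero of order $4$ required by Mar\`o and Ortega. The Lipschitz condition cannot be replaced by any weaker modulus of continuity. We also locate the solutions with an error of optimal order, extend the result to singular perturbations, and show that an arbitrarily small uniform flow can turn all the irrational Aubry-Mather sets near the vortex into Cantor sets.
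\end{abstract}

\section{Introduction}

A passive particle in a planar incompressible fluid obeys a Hamiltonian system whose Hamiltonian is the streamfunction $\Psi$:
\begin{equation}\label{sys}
\dot x=\partial_y\Psi(t,x,y),\qquad \dot y=-\partial_x\Psi(t,x,y).
\end{equation}
If the flow consists of a point-vortex at the origin and a background of period $1$ in time, then in suitable units
\begin{equation}\label{Ham}
\Psi(t,x,y)=\tfrac12\ln(x^2+y^2)+p(t,x,y).
\end{equation}
For $p=0$ the particles move on circles, making $\alpha$ turns per unit time on the circle of radius $(2\pi\alpha)^{-1/2}$. We ask for which $p$ all these motions, with $\alpha$ large, survive in some form.

R.~Ortega, V.~Ortega and Torres \cite{OOT} used KAM theory to find invariant curves around the vortex, and hence stability, for a class of analytic perturbations. Liu and Torres \cite{LT} later treated stability under polynomial perturbations. For related models, periodic solutions were found in \cite{BT}, and invariant tori and Mather sets near the collision of two vortices in \cite{FW}.

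The work closest to ours is that of Mar\`o and Ortega \cite{MO}. By applying Aubry-Mather theory \cite{Aubry,Mather82} to the Poincar\'e map, they obtained generalized quasi-periodic solutions of every large rotation number when $p$ is $\mathcal C^3$ in space and has a zero of order $4$ at the origin. The latter hypothesis excludes the simplest backgrounds, such as a uniform stream, a strain or a shear. They end their paper with two problems: to weaken this hypothesis, and to find conditions under which the invariant curves break.

We prove that no vanishing hypothesis is needed, and that it is enough for $\nabla p$ to be Lipschitz in space. This regularity is optimal. For every weaker modulus of continuity there is a counterexample, even with a velocity that vanishes to infinite order at the vortex. The method also applies to singular perturbations, down to order $0$, and the result is false for every negative order. Concerning the second problem, we show that any Lipschitz background can be changed by a small uniform flow so that all the irrational Aubry-Mather sets near the vortex are Cantor sets.

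The approach of \cite{MO} is not available in this generality, because it needs a bound on all solutions over one period, and here a particle may hit the vortex in finite time. We estimate only the solutions that minimize the action. The Hamiltonian is convex in the area variable, so that after a truncation we can use the continuous time version of Aubry-Mather theory \cite{Denzler,Moser}. The main task is to show that minimal solutions do not feel the truncation. To each of them we attach a level $c$ of the area variable, independent of time, such that on every time interval its angular displacement is within one turn of that of a solution ending at level $c$. On short intervals this forces the minimal solution to stay near that level.

The number $c$ plays the role of the cohomology class in Mather's theory \cite{Mather91}, or of the conserved mean in the forced Burgers equation \cite{E}, and we obtain it by the classical exchange of arcs at a crossing (see \cite{Bangert}). What matters here is that the resulting bounds involve only first spatial derivatives of $\Psi$.

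Section \ref{sec:state} contains the statements. In Section \ref{sec:est} we introduce the truncated systems and estimate their solutions. Section \ref{sec:min} deals with minimal solutions, and Section \ref{sec:conf} with their confinement. The existence theorems are proved in Section \ref{sec:proof}, their optimality in Section \ref{sec:opt}, and the result on Cantor sets in Section \ref{sec:cantor}. Conclusions follow in Section \ref{sec:concl}. An inductive construction is postponed to the Appendix.

\section{Statement of the problem and main results}\label{sec:state}

Write $z=(x,y)$, let $\nabla$ be the gradient in $z$, and let $\DD_\varepsilon=\{|z|<\varepsilon\}$ and $\DD_\varepsilon^*=\DD_\varepsilon\setminus\{0\}$. In the clockwise polar coordinates $x=\rho\cos\theta$, $y=-\rho\sin\theta$, with $\theta\in\RR$, system \eqref{sys} reads
\begin{equation}\label{polar}
\dot\theta=\Omega(t,\rho,\theta):=\frac{\partial_\rho\Psi}{\rho},\qquad \dot\rho=-\frac{\partial_\theta\Psi}{\rho}.
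\end{equation}

\begin{definition}
A function $p:\RR\times\DD_\varepsilon\to\RR$ is in the class $\mathcal L_\varepsilon$ if $p$ and $\nabla p$ are continuous and $1$-periodic in $t$, and for some $\Lambda$
\[
|\nabla p(t,z)-\nabla p(t,z')|\le\Lambda|z-z'|\qquad\text{for all }t,z,z'.
\]
\end{definition}

\begin{definition}
Solutions $(\rho_\xi(t),\theta_\xi(t))$ of \eqref{polar}, indexed by $\xi\in\RR$ and defined for all $t\in\RR$, form an \emph{ordered family with rotation number $\alpha$} if
\begin{itemize}
\item[i)] they lie in a common compact subset of $\DD_\varepsilon^*$, and $\dot\theta_\xi>0$;
\item[ii)] for all $t$ and $\xi$,
\begin{align}
(\rho_{\xi+2\pi}(t),\theta_{\xi+2\pi}(t))&=(\rho_\xi(t),\theta_\xi(t)+2\pi),\label{eq1}\\
(\rho_\xi(t+1),\theta_\xi(t+1))&=(\rho_{\xi+2\pi\alpha}(t),\theta_{\xi+2\pi\alpha}(t));\label{eq2}
\end{align}
\item[iii)] $\xi\mapsto\theta_\xi(t)$ is nondecreasing for every $t$.
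\end{itemize}
The corresponding solutions of \eqref{sys} are denoted by $z_\xi(t)$.
\end{definition}

\begin{remark}
In an ordered family $\theta_\xi(0)-\xi$ is bounded, and hence so is $\theta_\xi(t)-\xi-2\pi\alpha t$. Thus, in the terminology of \cite{MO}, each member is non-singular and bounded, and has monotone argument and rotation number $\alpha$. With $r=1/(2\rho^2)$, conditions \eqref{eq1}--\eqref{eq2} are those of \cite[Theorem 2.1]{MO}. The solutions are periodic if $\alpha$ is rational, and generalized quasi-periodic otherwise.
\end{remark}

Given $p\in\mathcal L_\varepsilon$, fix $K>0$ and $N\ge1$ such that
\begin{equation}\label{order}
|\nabla p(t,z)|\le K|z|^{N-1}\qquad\text{on }\RR\times\DD_\varepsilon^*.
\end{equation}
This is no restriction, since $N=1$ is always allowed. The perturbations of \cite{MO} belong to $\mathcal L_\varepsilon$ and allow $N=4$. Our main result is the following.

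\begin{theorem}\label{main}
Let $p\in\mathcal L_\varepsilon$ and let $\Psi$ be given by \eqref{Ham}. There is $\bar\alpha$, depending only on $\varepsilon,\Lambda,K,N$, such that for every $\alpha>\bar\alpha$ there is an ordered family with rotation number $\alpha$ and the following properties.
\begin{itemize}
\item[(a)] For all $t$ and $\xi$,
\[
\big|2\pi\alpha\,\rho_\xi(t)^2-1\big|\le 33\sqrt K\,\alpha^{-N/4}.
\]
\item[(b)] The map $\xi\mapsto(\rho_\xi(t),\theta_\xi(t))$ is right-continuous with left limits, and its set of discontinuities does not depend on $t$.
\item[(c)] If $\alpha$ is irrational, then $\xi\mapsto\theta_\xi(t)$ is strictly increasing. The closure $\mathcal M_\alpha$ of $\{z_\xi(0):\xi\in\RR\}$ meets each ray from the origin at most once, and is either a closed curve around the origin or a Cantor set.
\end{itemize}
\end{theorem}

The existence statement depends neither on the logarithmic form of the singularity nor on uniqueness for the Cauchy problem.

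\begin{theorem}\label{general}
Let $\Psi$ and $\nabla\Psi$ be continuous on $\RR\times\DD_\varepsilon^*$ and $1$-periodic in $t$. Assume that
\begin{itemize}
\item[(H1)] $\Omega\to+\infty$ as $\rho\to0$, uniformly in $(t,\theta)$;
\item[(H2)] $\Omega$ is nonincreasing in $\rho$;
\item[(H3)] $|\partial_\theta\Psi|\le\sigma(\rho)\,\partial_\rho\Psi$, where $\sigma$ is continuous and positive on $(0,\varepsilon)$ and $1/\sigma$ is not integrable at $0$.
\end{itemize}
Then for every sufficiently large $\alpha$ there is an ordered family with rotation number $\alpha$.
\end{theorem}

\begin{remark}\label{rem:sing}
The hypotheses hold in a small disk, with $\sigma=C\rho$, for
\[
\Psi=\gamma(t)\ln\rho+f(t,\theta)+\tilde p(t,z),
\]
where $\gamma>0$, $f$ and $\partial_\theta f$ are continuous and periodic, and $\rho|\nabla\tilde p|+\rho^2|\nabla^2\tilde p|\to0$ uniformly as $\rho\to0$. So the circulation may vary in time, and the perturbation may contain a term of order $0$ of any size. They also hold for $\Psi=-\rho^{-s}+p$ with $s>0$ and $p\in\mathcal L_\varepsilon$.
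\end{remark}

The next result shows that Theorem \ref{main} fails for H\"older and for log-Lipschitz velocities, and that (H2) cannot be relaxed even by a flat term.

\begin{theorem}\label{counter}
Let $\mu:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\mu(s)/s\to\infty$ as $s\to0$. There are irrational numbers $\alpha_n\to\infty$ and a function $p$ on $\RR\times\DD_1$, $1$-periodic in $t$, continuous together with $\nabla p$ and $\mathcal C^\infty$ for $z\ne0$, such that for the streamfunction \eqref{Ham}:
\begin{itemize}
\item[(a)] $|\nabla p(t,z)-\nabla p(t,z')|\le\mu(|z-z'|)$ for $z\neq z'$;
\item[(b)] $|\nabla p|$ and $\max\{\partial_\rho\Omega,0\}$ are $O(\rho^N)$ for every $N$;
\item[(c)] for $\alpha=\alpha_n$ there is no ordered family. More generally, no family of solutions with $\xi\mapsto\theta_\xi(0)$ Lebesgue measurable satisfies \eqref{eq1}--\eqref{eq2}.
\end{itemize}
\end{theorem}

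Finally, the second alternative in Theorem \ref{main}(c) occurs, for all large irrational $\alpha$ at once, for a dense set of perturbations.

\begin{theorem}\label{cantor}
Let $p_0\in\mathcal L_\varepsilon$ and $\eta>0$. There is a continuous $1$-periodic $u:\RR\to\RR^2$ with $|u|\le\eta$ such that, for $p=p_0+u_1(t)y-u_2(t)x$, some solution reaches the vortex in finite time and $\mathcal M_\alpha$ is a Cantor set for every sufficiently large irrational $\alpha$.
\end{theorem}

\section{Some estimates on the solutions}\label{sec:est}

Put $J=-\rho^2/2$ and $H(t,\theta,J)=-\Psi$. Then $J\in(-\varepsilon^2/2,0)$, the vortex is at $J=0$, and \eqref{polar} becomes
\[
\dot\theta=H_J,\qquad\dot J=-H_\theta ,
\]
where subscripts denote partial derivatives. Since $H_J=\Omega$, hypothesis (H2) says that $H$ is convex in $J$. Hypothesis (H3) implies $H_J\ge0$, and with $\kappa(J)=\rho\,\sigma(\rho)$ it reads
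\begin{equation}\label{kappa}
|H_\theta|\le\kappa(J)H_J,\qquad\int^{0}\frac{\dd J}{\kappa(J)}=\infty .
\end{equation}
By a solution of a Hamiltonian we mean a solution of its Hamiltonian system.

\begin{definition}
A Hamiltonian $G(t,\theta,J)\in\mathcal C^\infty(\RR^3)$ is \emph{regular} if it has period $1$ in $t$ and $2\pi$ in $\theta$, $G_{JJ}>0$, and near each of the ends $J=\pm\infty$ it is the sum of a quadratic polynomial in $J$ and a function of $(t,\theta)$.
\end{definition}

The vector field of a regular Hamiltonian is globally Lipschitz, so its solutions are defined for all time.

\begin{lemma}\label{approx}
Suppose that $H_J$ is nonnegative and nondecreasing in $J$, and let $[a,b]\subset(-\varepsilon^2/2,0)$. There are regular Hamiltonians $G^k$ such that $(G^k_\theta,G^k_J)\to(H_\theta,H_J)$ uniformly on $\RR^2\times[a,b]$.
\end{lemma}

\begin{proof}
Take $-\varepsilon^2/2<a'<a$, $b<b'<0$ and $M=\max H_J(\cdot,\cdot,b')$. Let $\bar H$ be equal to $H(t,\theta,a')$ for $J\le a'$, to $H$ for $a'\le J\le b'$, and to $H(t,\theta,b')+M(J-b')$ for $J\ge b'$. This function is convex in $J$. Convolve it in all three variables with a nonnegative smooth kernel of integral $1$ supported in the ball of radius $1/k$, and add $J^2/(2k)$. The result $G^k$ is regular. The convergence follows from the uniform continuity of $H_\theta$ and $H_J$ on $\RR^2\times[a',b']$.
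\end{proof}

For the rest of this section assume (H1)--(H3), and fix $a$ such that $H_J>0$ for $J\ge a$. Given $b\in(a,0)$, we call a regular Hamiltonian $G$ \emph{$b$-close} if
\[
\tfrac12H_J\le G_J\le2H_J,\qquad|G_\theta|\le2\kappa(J)G_J\qquad\text{on }\RR^2\times[a,b].
\]
By \eqref{kappa}, the Hamiltonians of Lemma \ref{approx} are $b$-close for large $k$. The next lemma says that solutions turn slowly far from the vortex and fast near it. Its constants do not depend on $b$ or $G$.

\begin{lemma}\label{slowfast}
\begin{itemize}
\item[(i)] For each $j\in[a,0)$ there is $\tau(j)\in(0,1]$ such that, if $G$ is $b$-close with $b\ge j/2$ and $0<\tau\le\tau(j)$, every solution of $G$ satisfies
\[
J(t)\le j\ \Longrightarrow\ \theta(t)-\theta(t-\tau)\le2\pi .
\]
\item[(ii)] Let $\tau_0=\tau(a)$. For each $R>0$ there is $j(R)\in(a/2,0)$ such that, if $G$ is $b$-close with $b\ge j(R)$, every solution of $G$ satisfies
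\[
J(t)\ge j(R)\ \Longrightarrow\ \theta(t)-\theta(t-\tau_0)>R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the strip $j\le J\le j/2$, both $|G_\theta|$ and $G_J$ are bounded by a constant $B$ that depends only on $j$, $H$ and $\kappa$. Let $\tau(j)=\min\{1,|j|/(4B),2\pi/B\}$. No solution crosses the strip, in either direction, within time $\tau(j)$. So $J(t)\le j$ implies $J<j/2$ on $[t-\tau,t]$, and there $\dot\theta\le B$ by convexity.

(ii) By (H1) there is $j'\in(a/2,0)$ with $H_J(\cdot,\cdot,j')>2R/\tau_0$. By \eqref{kappa} there is $j(R)\in(j',0)$ with $\int_{j'}^{j(R)}\dd J/(2\kappa)>R$. Let $J(t)\ge j(R)$. The strip $a\le J\le a/2$ cannot be crossed within time $\tau_0$, so $J>a$ and $\dot\theta>0$ on $[t-\tau_0,t]$. If $J\ge j'$ on this whole interval, then $\dot\theta>R/\tau_0$ on it. Otherwise there is a subinterval on which $J$ goes from $j'$ to $j(R)$ and stays between these values. There $\dot\theta\ge|\dot J|/(2\kappa(J))$, so $\theta$ increases by more than $R$.
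\end{proof}

\section{Minimal solutions and a comparison lemma}\label{sec:min}

Let $G$ be regular and let $L(t,\theta,v)=\max_J\{vJ-G(t,\theta,J)\}$. Then $L$ is smooth and periodic in $(t,\theta)$, $L_{vv}$ lies between two positive constants, and $L_\theta$, $L_{tv}$, $L_{\theta v}$ are bounded. Solutions of $G$ correspond to extremals of $L$ through $J=L_v(t,\theta,\dot\theta)$. For $s<t$ let
\[
A_{s,t}(x,y)=\min\Big\{\int_s^tL(t',\zeta(t'),\dot\zeta(t'))\dd t':\ \zeta\in H^1(s,t),\ \zeta(s)=x,\ \zeta(t)=y\Big\}.
\]
By Tonelli's theory the minimum is attained, every minimizer is an extremal, and $A_{s,t}$ is continuous. A solution $(\theta,J)$ is \emph{minimal} if $\theta$ realizes $A_{s,t}(\theta(s),\theta(t))$ for all $s<t$. We use the following classical facts, valid for Lagrangians with the above bounds.

\begin{theorem}[see {\cite[Chapter 2]{Moser}}]\label{moser}
For each rational $\alpha=n/q$ there is a minimal solution with $\theta(t+q)=\theta(t)+2\pi n$. The angles of two different minimal solutions agree at no more than one instant.
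\end{theorem}

We call such a solution \emph{minimal periodic, with rotation number $\alpha$}. It satisfies
\begin{equation}\label{sign}
\operatorname{sign}\big(\theta(t+m)+2\pi l-\theta(t)\big)=\operatorname{sign}(m\alpha+l)\qquad(t\in\RR,\ m,l\in\ZZ).
\end{equation}
Indeed, $d(t)=\theta(t+m)+2\pi l-\theta(t)$ is periodic and is the difference of the angles of two minimal solutions, so it vanishes identically or nowhere. Its sign is given by $\sum_{i=0}^{q-1}d(t+im)=2\pi q(m\alpha+l)$. Taking $m=1$ and $-l=\lfloor\alpha\rfloor,\lceil\alpha\rceil$ in \eqref{sign}, we get
\begin{equation}\label{oneperiod}
|\theta(t+1)-\theta(t)-2\pi\alpha|<2\pi .
\end{equation}

All our bounds rest on the next lemma. The essential point is that $c$ does not depend on the time interval.

\begin{lemma}\label{comparison}
Let $(\theta,J)$ be a minimal solution of a regular Hamiltonian. There is $c\in\RR$ such that for all $s<t$ some solution $(\hat\theta,\hat J)$ satisfies
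\[
\hat J(t)=c,\qquad\hat\theta(s)=\theta(s),\qquad|\hat\theta(t)-\theta(t)|<2\pi .
\]
\end{lemma}

\begin{proof}
For $I=[s,t]$ define the cost of one turn more or one turn less,
\[
E^\pm_I=A_{s,t}(\theta(s),\theta(t)\pm2\pi)-A_{s,t}(\theta(s),\theta(t)).
\]
If $I\subset I'$, then $E^\pm_{I'}\le E^\pm_I$. To see this, extend a minimizer on $I$ by $\theta$ on the left and by $\theta\pm2\pi$ on the right, and use the minimality of $\theta$ on $I$ and $I'$.

Next, $E^+_I+E^-_I\ge0$. Indeed, a minimizer from $\theta(s)$ to $\theta(t)+2\pi$ and a minimizer from $\theta(s)+2\pi$ to $\theta(t)$ must meet. Exchanging their final arcs gives a curve from $\theta(s)$ to $\theta(t)$ and a curve from $\theta(s)+2\pi$ to $\theta(t)+2\pi$. The total action is unchanged, and each new curve has action at least $A_{s,t}(\theta(s),\theta(t))$.

For arbitrary intervals $I,I'$, choose $I''$ containing both. Then
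\[
-E^-_I\le-E^-_{I''}\le E^+_{I''}\le E^+_{I'} .
\]
Hence there is $c$ with $-E^-_I\le2\pi c\le E^+_I$ for all $I$.

Now fix $s<t$ and let $f(y)=A_{s,t}(\theta(s),y)-cy$. The choice of $c$ gives $f(\theta(t)\pm2\pi)\ge f(\theta(t))$. So the minimum of $f$ on $[\theta(t)-2\pi,\theta(t)+2\pi]$ is attained at an interior point $y_*$. A minimizer $\hat\theta$ from $\theta(s)$ to $y_*$ is then a local minimizer of $\zeta\mapsto\int_s^tL-c\,\zeta(t)$ with free right endpoint. The first variation gives $L_v=c$ at that endpoint, that is, $\hat J(t)=c$.
\end{proof}

We now reduce the existence of ordered families to a bound on minimal periodic solutions. Given $\alpha$, we let $\alpha^k$ be rational numbers tending to $\alpha$, with $\alpha^k=\alpha$ if $\alpha$ is rational.

\begin{lemma}\label{limit}
Let $G^k$ be as in Lemma \ref{approx}, with $H_J>0$ on $\RR^2\times[a,b]$. Suppose that, for large $k$, $G^k$ has a minimal periodic solution $(\theta^k,J^k)$ with rotation number $\alpha^k$ and $a\le J^k\le b$. Then \eqref{polar} has an ordered family with rotation number $\alpha$ in the annulus $a\le J\le b$, with $\theta_\xi(t)$ right-continuous in $\xi$.
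\end{lemma}

\begin{proof}
We may assume $\theta^k(0)\in[0,2\pi)$. By the Ascoli-Arzel\`a theorem a subsequence converges locally uniformly to a solution $(\theta,J)$ of $H$. For $\lambda=2\pi(m\alpha+l)$ in the group $\Gamma=2\pi(\alpha\ZZ+\ZZ)$, consider the solution
\[
\gamma_\lambda(t)=\big(\theta(t+m)+2\pi l,\,J(t+m)\big).
\]
Passing to the limit in \eqref{sign}, we see that $\gamma_\lambda$ depends only on $\lambda$ and that its angle is nondecreasing in $\lambda$. These solutions satisfy \eqref{eq1}--\eqref{eq2} for indices in $\Gamma$. If $\alpha$ is rational, we set $(\theta_\xi,J_\xi)=\gamma_\lambda$, where $\lambda$ is the largest element of $\Gamma$ not exceeding $\xi$.

If $\alpha$ is irrational, let $\theta_\xi(t)$ be the limit of the angle of $\gamma_\lambda(t)$ as $\lambda\to\xi$ with $\lambda>\xi$. It is nondecreasing and right-continuous in $\xi$. Let $\mathcal S_\xi$ be the set of functions $Y:\RR\to[a,b]$ such that $(\theta_\xi,Y)$ is a solution of $H$. By the Ascoli-Arzel\`a theorem, $\mathcal S_\xi$ is nonempty and compact for locally uniform convergence. Two elements have the same derivative wherever they are equal, so their maximum is again an element. Taking finite maxima along a dense sequence, we find that the pointwise supremum $J_\xi$ of $\mathcal S_\xi$ belongs to $\mathcal S_\xi$. The definitions of $\theta_\xi$ and $J_\xi$ commute with the translations in \eqref{eq1}--\eqref{eq2}, so these identities hold.

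In both cases $\dot\theta_\xi=H_J>0$.
\end{proof}

\section{Confinement of the minimal solutions}\label{sec:conf}

We start with the general case, in the notation of Lemma \ref{slowfast}.

\begin{lemma}\label{conf1}
Assume (H1)--(H3). There is $\bar\alpha$ such that for each $\alpha>\bar\alpha$ there is $b\in(a,0)$ with the following property. If $G$ is $b$-close, every minimal periodic solution of $G$ with rotation number in $(\bar\alpha,\alpha+1)$ satisfies $a<J(t)<b$ for all $t$.
\end{lemma}

\begin{proof}
Let $j_1=j(4\pi)$, choose an integer $n\ge1/\tau(j_1)$, and put
\[
\bar\alpha=2n+1,\qquad b=\max\big\{j_1/2,\ j(2\pi(\alpha+2))\big\}.
\]
Let $(\theta,J)$ be a solution as in the statement, and let $c$ be given by Lemma \ref{comparison}.

Suppose that $c\le j_1$. By Lemma \ref{slowfast}(i), the angle $\hat\theta$ associated with any interval of length $1/n$ advances by at most $2\pi$ on it. So $\theta$ advances by less than $4\pi$ on each such interval, and $\theta(1)-\theta(0)<4\pi n$. This contradicts \eqref{oneperiod}. Hence $c>j_1$.

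By Lemma \ref{slowfast}(ii), the angle $\hat\theta$ associated with $[t-\tau_0,t]$ then advances by more than $4\pi$. So $\theta(t)-\theta(t-\tau_0)>2\pi$, and Lemma \ref{slowfast}(i) with $j=a$ gives $J(t)>a$. This holds for all $t$, so $\theta$ is increasing. By \eqref{oneperiod},
\[
\theta(t)-\theta(t-\tau_0)\le\theta(t)-\theta(t-1)<2\pi(\alpha+2),
\]
and Lemma \ref{slowfast}(ii) gives $J(t)<b$.
\end{proof}

For the point-vortex the same argument can be made quantitative. Let $p\in\mathcal L_\varepsilon$ satisfy \eqref{order}. Then $\Omega=\rho^{-2}+\rho^{-1}\partial_\rho p$ is locally Lipschitz along each ray, and
\[
\rho^2\Omega\ge1-K\rho^N,\qquad\rho^3\partial_\rho\Omega\le-2+K\rho^N+\Lambda\rho^2\quad\text{for a.e. }\rho .
\]
We reduce $\varepsilon$ so that $K\varepsilon^N+\Lambda\varepsilon^2<1$. Then $H_J$ is positive and strictly increasing in $J$. Given $\alpha>0$, set
\[
w=-4\pi\alpha J=2\pi\alpha\rho^2,\qquad\delta=\sqrt K\,\alpha^{-N/4},
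\]
and let $[a,b]$ now be the interval of $J$ on which $1/2\le w\le2$.

\begin{lemma}\label{conf2}
Suppose that $\pi\alpha\varepsilon^2>1$ and $\delta\le1/1200$, and let $G^k$ be given by Lemma \ref{approx}. For large $k$, every minimal periodic solution of $G^k$ with rotation number $\alpha^k$ satisfies $|w(t)-1|<33\delta$ for all $t$.
\end{lemma}

\begin{proof}
On $[a,b]$ we have $\rho^2\le1/(\pi\alpha)$, so both $|H_\theta|$ and $|\rho^2H_J-1|$ are at most $K\rho^N\le\pi^{-N/2}\delta^2$. Hence, for large $k$,
\[
|G^k_\theta|\le\delta^2,\qquad\Big|\frac{w\,G^k_J}{2\pi\alpha}-1\Big|\le\delta^2\qquad\text{when }\tfrac12\le w\le2,
\]
and also $|\alpha^k/\alpha-1|<\delta$. Put $\tau=1/(4\pi\alpha\delta)$. For any solution of $G^k$ define
\[
S(t)=\frac{\theta(t)-\theta(t-\tau)}{2\pi\alpha\tau}=2\delta\big(\theta(t)-\theta(t-\tau)\big).
\]
While $1/2\le w\le2$ we have $|\dot w|\le\delta/\tau$. Let $i$ be an integer with $|i|\le33$. If $w(t)\ge1+i\delta$, then $w\ge1+(i-1)\delta$ on $[t-\tau,t]$. If $w(t)\le1+i\delta$, then $w\le1+(i+1)\delta$ there. Since $G^k_J$ is decreasing in $w$ on the whole line, we obtain
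\begin{align}
w(t)\ge1+i\delta&\ \Longrightarrow\ S(t)\le\frac{1+\delta^2}{1+(i-1)\delta}\le1-(i-2)\delta,\label{up}\\
w(t)\le1+i\delta&\ \Longrightarrow\ S(t)\ge\frac{1-\delta^2}{1+(i+1)\delta}\ge1-(i+2)\delta.\label{down}
\end{align}

Now let $S$ refer to the minimal periodic solution, and apply Lemma \ref{comparison} on $[t-\tau,t]$. The comparison solution ends at $w_c=-4\pi\alpha c$, and its value $\hat S(t)$ satisfies $|\hat S(t)-S(t)|<4\pi\delta<13\delta$.

If $w_c\ge1+16\delta$, then \eqref{up} gives $S(t)<1-\delta$ for all $t$. Summing over consecutive intervals we get $\alpha^k\le(1-\delta)\alpha$, which is false. In the same way \eqref{down} excludes $w_c\le1-16\delta$. So $|w_c-1|<16\delta$, and \eqref{up}--\eqref{down} give $|\hat S(t)-1|\le18\delta$. Therefore $|S(t)-1|<31\delta$ for all $t$. The claim follows from \eqref{up} with $i=33$ and \eqref{down} with $i=-33$.
\end{proof}

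\section{Proof of the existence theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\alpha>\bar\alpha$ and $b$ as in Lemma \ref{conf1}, and $G^k$ as in Lemma \ref{approx}. For large $k$, the Hamiltonian $G^k$ is $b$-close and $\alpha^k\in(\bar\alpha,\alpha+1)$. So the solutions given by Theorem \ref{moser} lie in $a<J<b$, and Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{moser} and Lemma \ref{conf2} allow us to apply Lemma \ref{limit} on the subinterval $|w-1|\le33\delta$ of $[a,b]$. This gives an ordered family satisfying (a).

Let $\mathcal F$ be the closure of this family for locally uniform convergence. It consists of solutions with pairwise ordered angles. We claim that
\begin{equation}\label{touch}
\text{two members of $\mathcal F$ with the same angle at some instant coincide.}
\end{equation}
Indeed, the angles are ordered, so they have the same derivative at that instant. Since $H_J$ is strictly increasing in $J$, the values of $J$ agree too, and uniqueness for the Cauchy problem gives \eqref{touch}.

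As $\xi'$ tends to $\xi$ from one side, the angles $\theta_{\xi'}$ converge by monotonicity. By compactness and \eqref{touch}, the solutions converge to a member of $\mathcal F$. The right limit is the solution of index $\xi$, because $\theta_\xi$ is right-continuous. By \eqref{touch}, the left limit agrees with it at all instants or at none. This proves (b).

Let $\alpha$ be irrational. If $\theta_\xi(t)=\theta_{\xi'}(t)$ with $\xi<\xi'$, the family is constant on $[\xi,\xi']$ by \eqref{touch}. It is then constant on every translate of this interval by the dense group $\Gamma$, hence on $\RR$, contrary to \eqref{eq1}. So $\phi(\xi)=\theta_\xi(0)$ is strictly increasing.

The set $\mathcal M_\alpha$ consists of the initial positions of the members of $\mathcal F$. By \eqref{eq1} and \eqref{touch}, the angle maps it homeomorphically onto $\overline{\phi(\RR)}/2\pi\ZZ$. If the family is continuous in $\xi$, this is the whole circle. Otherwise, by (b) and \eqref{eq1}--\eqref{eq2}, the jumps of $\phi$ form a nonempty $\Gamma$-invariant set and so are dense. Then $\overline{\phi(\RR)}$ has empty interior. It has no isolated points, as $\phi$ is strictly increasing and right-continuous. Thus $\mathcal M_\alpha$ is a Cantor set.
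\end{proof}

\section{Optimality of the results}\label{sec:opt}

We begin with three explicit examples.

\medskip\noindent\emph{The exponent in Theorem \ref{main}(a).}
For integers $N,n\ge1$ let $p=\rho^N\cos\varphi$, where $\varphi=\theta-2\pi nt$. Then $p\in\mathcal L_1$ and \eqref{order} holds, with $K$ and $\Lambda$ independent of $n$. Writing $w=2\pi n\rho^2$, the system has the first integral $\frac12(\ln w-w)+\rho^N\cos\varphi$. Along a solution with rotation number $\alpha\ne n$, $\cos\varphi$ takes both values $\pm1$. If $d=\sup_t|w-1|\le1/2$, the oscillation of $\frac12(\ln w-w)$ is at most $d^2$, and therefore $d^2\ge2(4\pi n)^{-N/2}$. Taking $n$ large and $\alpha$ close to $n$, we see that no estimate uniform in $p$ can be of smaller order than $\alpha^{-N/4}$.

\medskip\noindent\emph{The order of the perturbation.}
Let $p=\rho^{-\nu}\cos\theta$ with $\nu>0$. In a small punctured disk, the first integral $\Psi$ is positive on the ray $\theta=0$ and negative on the ray $\theta=\pi$. No solution makes a full turn in that disk. So the order $0$ in Remark \ref{rem:sing} cannot be lowered.

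\medskip\noindent\emph{The integral condition in (H3).}
Let $\sigma$ be continuous, positive and nondecreasing, with $1/\sigma$ integrable at $0$. The function $\Psi=\int_0^\rho\dd s/\sigma(s)+\cos\theta$ satisfies (H1), (H2) and the inequality in (H3). It is a first integral, so no solution makes a full turn in $\DD_\varepsilon^*$ if $\int_0^\varepsilon\dd s/\sigma(s)<2$.

\medskip
We turn to the regularity. We say that a solution \emph{drifts from $\alpha$} if, for every $R>0$,
\[
\liminf_{T\to\infty}\frac1T\,\#\big\{m\in\ZZ:\ 1\le m\le T,\ |\theta(m)-\theta(0)-2\pi m\alpha|\le R\big\}=0 .
\]
This holds, in particular, if the solution has a rotation number different from $\alpha$. The idea is to cancel the twist in very thin annuli, which costs little in any modulus weaker than Lipschitz, and then to apply Lemma \ref{AK} of the Appendix.

\begin{proof}[Proof of Theorem \ref{counter}]
The unperturbed Hamiltonian is $H^0=-\frac12\ln(-2J)$. Its frequency $\omega^0=H^0_J/2\pi=-1/(4\pi J)$ equals $n$ at $J_n=-1/(4\pi n)$. For $n\ge1$ let $W_n=[J_n-\ell_n,J_n+\ell_n]$, with $\ell_n<1/4$ so small that $|\omega^0-n|\le1/4$ on $W_n$. These intervals describe disjoint annuli in $\DD_1^*$.

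Fix a smooth nondecreasing function $\psi$ with $\psi(s)=s$ for $|s|\ge1$ and $\psi^{-1}(0)=[-1/2,1/2]$. Let $H_1$ be the primitive of
\[
2\pi\,\omega^0\Big(J_n+\ell_n\,\psi\Big(\frac{J-J_n}{\ell_n}\Big)\Big)
\]
that equals $H^0$ to the right of $W_n$. Lemma \ref{AK}, with $W=W_n$ and $\epsilon=\ell_n$, gives a function $F$ and an irrational $\alpha_n\in\inter\omega^0(W_n)$. Set $p_n=H^0-H_1-F$. As a function of $(t,z)$ it is smooth and vanishes near $z=0$, and its gradient is supported in the $n$-th annulus. Moreover,
\[
|p_n|+|\nabla p_n|\le C_n\ell_n,\qquad|\nabla^2p_n|\le C_n,
\]
with $C_n\ge1$ independent of $\ell_n$. Choose $\ell_n$ so small that $C_n\ell_n\le e^{-n}$ and $C_ns\le2^{-n}\mu(s)$ for $0<s\le2\ell_n$. Since $\mu$ is nondecreasing,
\[
|\nabla p_n(t,z)-\nabla p_n(t,z')|\le C_n\min\{|z-z'|,2\ell_n\}\le2^{-n}\mu(|z-z'|).
\]
So $p=\sum_np_n$ has the stated regularity and satisfies (a).

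On the $n$-th annulus $\rho^2$ is comparable to $1/n$, while $|\nabla p|\le e^{-n}$ and $\partial_\rho\Omega=-\rho H_{JJ}\le\ell_n\le e^{-n}$. Outside the annuli, $\nabla p=0$ and $\partial_\rho\Omega<0$. This gives (b).

Each annulus is invariant, and every solution drifts from $\alpha_n$. In the $n$-th annulus this is Lemma \ref{AK}. In the annulus of index $n'\ne n$ it follows from $|\dot\theta/2\pi-n'|<1/2$. The remaining solutions are circular, with rotation number outside $\omega^0(W_n)$.

Suppose that a family satisfies \eqref{eq1}--\eqref{eq2} with $\alpha=\alpha_n$, and that the $2\pi$-periodic function $v(\xi)=\theta_\xi(0)-\xi$ is measurable. Then
\[
\theta_\xi(m)-\theta_\xi(0)-2\pi m\alpha=v(\xi+2\pi m\alpha)-v(\xi).
\]
Some set $\{|v|\le R\}$ has positive measure. By the ergodic theorem, for almost every $\xi$ the points $\xi+2\pi m\alpha$ visit it with positive frequency. The corresponding solutions do not drift from $\alpha$, a contradiction. This proves (c).
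\end{proof}

\section{Breaking of the invariant curves}\label{sec:cantor}

A single particle falling into the vortex rules out all the invariant curves near it. We prescribe such a trajectory and read off the uniform flow that produces it.

\begin{proof}[Proof of Theorem \ref{cantor}]
Let $v=\nabla p_0(0,0)$. Denote by $X_0(t,z)$ the vector field \eqref{sys} of $\ln|z|+p_0$, and by $X_*(z)$ that of $\Psi_*=\ln|z|+v\cdot z$. For small $\tau>0$ consider a solution of
\[
\dot z=X_*(z)+\frac{2z}{t\,(1+v\cdot z)},\qquad|z(-\tau)|=\tau^2 .
\]
Since $X_*\cdot\nabla\Psi_*=0$ and $z\cdot\nabla\Psi_*=1+v\cdot z$, the derivative of $\Psi_*(z(t))$ is $2/t$. Thus $|z|e^{v\cdot z}/t^2$ is constant. For small $\tau$ it follows that the solution exists on $[-\tau,0)$ and satisfies $t^2/2\le|z(t)|\le2t^2$.

On this interval define $u(t)=\dot z(t)-X_0(t,z(t))$. Then
\[
|u(t)|\le8|t|+|\nabla p_0(t,z(t))-\nabla p_0(0,0)| .
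\]
So $u(t)\to0$ as $t\to0$, and $|u|\le\eta$ if $\tau$ is small. Extend $u$ to a continuous $1$-periodic function, affine on $[0,1-\tau]$. The vector field associated with $p$ is $X_0+u$. Hence $z(t)$ is a solution for $p$, and it reaches the origin at $t=0$.

For large $\alpha$, Theorem \ref{main}(a) places the ordered family in a compact subset of $\{0<|z|<\tau^2\}$. Suppose that $\alpha$ is irrational and $\mathcal M_\alpha$ is not a Cantor set. By the proof of Theorem \ref{main}, $z_\xi(t)$ is then continuous in $(t,\xi)$. The loop $\xi\mapsto z_\xi(t)$, $0\le\xi\le2\pi$, has winding number $0$ around $z(t)$ for $t=-\tau$, and $-1$ for $t$ close to $0$. So $z(t)=z_\xi(t)$ for some $t$ and $\xi$. By uniqueness $z=z_\xi$ on $[-\tau,0)$, which is impossible because $z_\xi$ stays away from the origin.
\end{proof}

\section{Conclusions}\label{sec:concl}

The existence of Aubry-Mather sets around a point-vortex does not depend on the vanishing of the background flow at the vortex, nor on stability. It follows from the growth of the angular velocity toward the singularity, its monotonicity along rays, and a bound on the radial motion per turn. Every Lipschitz background has these properties, and no weaker modulus of continuity suffices. The order of vanishing enters only in the distance of the sets from the unperturbed circles. Theorem \ref{cantor} with $p_0=0$ also shows that stability can fail for a linear perturbation whose coefficients are merely continuous.

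Two questions are not settled here. Theorem \ref{counter} excludes measurable families, but for non-Lipschitz velocities there might still be an individual bounded non-singular solution of each large rotation number. Also, the perturbations of Theorem \ref{cantor} have a linear part, and we do not know whether all the invariant curves can be broken within the class of \cite{MO}.

\appendix
\section{Appendix}

The lemma below is proved by the method of successive conjugations of Anosov and Katok \cite{AK}. It is in the spirit of Handel's example \cite{Handel}. We give the details because we need a small Hamiltonian perturbation and control of every solution.

\begin{lemma}\label{AK}
Let $W$ be a compact interval and let $H_1(J)$ be smooth near $W$. Suppose that $\omega_1=H_1'/2\pi$ is nondecreasing and that, for some integer $n$, the set $\omega_1^{-1}(n)$ is a nondegenerate interval contained in $\inter W$. For each $\epsilon>0$ there are an irrational $\alpha\in\inter\omega_1(W)$ and a smooth function $F(t,\theta,J)$, of period $1$ in $t$ and $2\pi$ in $\theta$, such that
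\begin{itemize}
\item $\|F\|_{\mathcal C^2}\le\epsilon$, and $F$ is zero to the right of $W$ and constant to its left;
\item every solution of $H_1+F$ in $\RR\times W$ drifts from $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathcal R_x(\theta,J)=(\theta+x,J)$. For each $k\ge1$ we construct
\begin{itemize}
\item a smooth periodic Hamiltonian $H_k$ and an integer $T_k\ge k$;
\item a smooth nondecreasing function $\omega_k$, a rational $\beta_k$ and a compact interval $U_k\subset W$, such that $I_k=\omega_k^{-1}(\beta_k)$ is a nondegenerate interval in $\inter U_k$;
\item symplectic diffeomorphisms $h_k^t$ of $\RR\times W$, smooth and $1$-periodic in $t$, which commute with $\mathcal R_{2\pi}$ and are the identity near the boundary.
\end{itemize}
They will have the following two properties.
\begin{itemize}
\item[(P1)] The solutions of $H_k$ in $\RR\times W$ are the curves $t\mapsto h_k^t(\vartheta+2\pi\omega_k(j)t,\,j)$, with $(\vartheta,j)\in\RR\times W$.
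\item[(P2)] If $j\in U_k$ and $\beta\in\omega_k(U_k)$, such a solution satisfies $|\theta(m)-\theta(0)-2\pi m\beta|\le k+1$ for at most $T_k/k$ integers $m\in[1,T_k]$.
\end{itemize}
We start with $\beta_1=n$, $U_1=W$, $h_1^t=\mathrm{id}$ and $T_1=1$. Suppose that stage $k$ is complete. Choose $\epsilon_k>0$, no larger than $\epsilon,\epsilon_1,\dots,\epsilon_{k-1}$, so that a perturbation of $H_k$ of $\mathcal C^2$ norm at most $\epsilon_k$ which preserves $\RR\times W$ moves each solution there by less than $1$ during $[0,T_k]$.

\medskip\noindent\emph{The new conjugacy.}
Let $q$ be the denominator of $\beta_k$, and let $D$ bound the angular displacement of $h_k^0$. Choose $M$ so large that, for every $y$, the set
\begin{equation}\label{arcs}
\{x\in\RR/2\pi\ZZ:\ |\sin x-y|\le(k+5+2D)/M\}
\end{equation}
has length at most $\pi/(k+1)$. This set consists of at most two arcs.

Let $j_*$ be the midpoint of $I_k$. Take $d>0$ and a smooth cutoff $\chi$ supported in $\inter I_k$, with $\chi=1$ for $|J-j_*|\le2d$. Let $g$ be the time-one map of the Hamiltonian $(d/q)\chi(J)\cos q\theta$, followed by the shear
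\[
(\theta,J)\mapsto\big(\theta+M\chi(J)(J-j_*)/d,\ J\big).
\]
Then $g$ is symplectic, commutes with $\mathcal R_{2\pi/q}$, and is supported in $\RR\times\inter I_k$. The angle of $g(\vartheta,j_*)$ is $\vartheta+M\sin q\vartheta$. Choose a nondegenerate compact interval $I_{k+1}\subset\inter I_k$ around $j_*$ such that, for $j\in I_{k+1}$, the angle of $g(\vartheta,j)$ differs from this value by at most $1$.

The maps $g^t=\mathcal R_{2\pi\beta_kt}\circ g\circ\mathcal R_{-2\pi\beta_kt}$ are $1$-periodic in $t$. They permute the curves $t\mapsto(\vartheta+2\pi\omega_k(j)t,j)$, because $\omega_k=\beta_k$ on $I_k$. So (P1) for $H_k$ remains true with $h_{k+1}^t:=h_k^t\circ g^t$ in place of $h_k^t$.

\medskip\noindent\emph{The new Hamiltonian.}
Choose a smooth nondecreasing $\tilde\omega$, equal to $\omega_k$ outside a compact subset of $\inter U_k$, with $\tilde\omega^{-1}(\tilde\beta)=I_{k+1}$ for some $\tilde\beta\ne\beta_k$. Let $f$ be the primitive of $2\pi(\tilde\omega-\omega_k)$ that vanishes to the right of $U_k$, regarded as a function of $(\theta,J)$. For $\nu\in(0,1)$ put
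\begin{gather*}
\omega_{k+1}=(1-\nu)\omega_k+\nu\tilde\omega,\qquad\beta_{k+1}=(1-\nu)\beta_k+\nu\tilde\beta,\\
H_{k+1}=H_k+\nu\,f\circ(h_{k+1}^t)^{-1}.
\end{gather*}
Then $\omega_{k+1}^{-1}(\beta_{k+1})=I_{k+1}$, and (P1) holds at stage $k+1$ because $h^t_{k+1}$ is symplectic. We take $\nu$ such that $\beta_{k+1}$ is rational, and let $T_{k+1}$ be the denominator of $q\beta_{k+1}$. As $\nu\to0$, the number $q\beta_{k+1}$ tends to an integer without being equal to it, so $T_{k+1}\to\infty$. Fix $\nu$ so small that
\[
T_{k+1}\ge4(k+1),\qquad\beta_{k+1}\in\inter\omega_k(U_k),\qquad\|H_{k+1}-H_k\|_{\mathcal C^{k+1}}\le2^{-k}\epsilon_k .
\]

\medskip\noindent\emph{Verification of (P2).}
Let $j\in I_{k+1}$ and $\vartheta_m=\vartheta+2\pi m\beta_{k+1}$. The corresponding solution of $H_{k+1}$ satisfies $|\theta(m)-\vartheta_m-M\sin q\vartheta_m|\le D+1$. Hence the inequality
\[
|\theta(m)-\theta(0)-2\pi m\beta_{k+1}|\le k+3
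\]
forces $q\vartheta_m$ into the set \eqref{arcs} with $y=\sin q\vartheta$. The points $q\vartheta_m$, $1\le m\le T_{k+1}$, are distinct and equally spaced on the circle. So the number of them in that set is at most
\[
\frac{T_{k+1}}{2(k+1)}+2\le\frac{T_{k+1}}{k+1}.
\]
By uniform continuity, (P2) holds at stage $k+1$ if $U_{k+1}\subset I_k$ is a small enough closed neighborhood of $I_{k+1}$. We also take it so small that $\omega_{k+1}(U_{k+1})$ lies in $\inter\omega_k(U_k)$ and contains no fraction with denominator at most $k$. This completes the induction.

\medskip\noindent\emph{The limit.}
The series $F=\sum_k(H_{k+1}-H_k)$, with each term extended by constants outside $W$, converges in $\mathcal C^\infty$. It has the first required property, and $\|H_1+F-H_k\|_{\mathcal C^2}\le\epsilon_k$. Take $\alpha\in\bigcap_k\omega_k(U_k)$. This number is irrational and interior to every $\omega_k(U_k)$.

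The sets $\mathcal A_k=\{(t,h_k^t(\vartheta,j)):t,\vartheta\in\RR,\ j\in U_k\}$ are nested. The vector fields of $H_{k+1}$ and $H_k$ agree outside $\mathcal A_k$, and hence so do those of $H_1+F$ and $H_k$. Consider a solution of $H_1+F$ in $\RR\times W$. If at time $0$ it is outside some $\mathcal A_k$, it is a solution of $H_k$ with $j\notin U_k$. Its rotation number $\omega_k(j)$ then differs from $\alpha$, by the monotonicity of $\omega_k$. Otherwise, (P2) and the choice of $\epsilon_k$ show, for every $k$, that $|\theta(m)-\theta(0)-2\pi m\alpha|\le k$ for at most $T_k/k$ integers $m\in[1,T_k]$. In both cases the solution drifts from $\alpha$.
\end{proof}

\end{document}
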